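# The inverse method of images for Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of images gives the exact first-passage law of Brownian motion over a barrier, provided that the barrier has an image measure. Lerche asked in 1986 which barriers have one. We answer this question by a sequence of algebraic conditions on the derivatives of the barrier at a single point. Concavity and analyticity, the known necessary conditions, are not sufficient, even for quartic polynomials.

We also construct the measure. For a large class of barriers it is the law of the time at which a subordinator meets a parabola. This leads to an explicit signed image measure for every polynomial or entire barrier starting above the origin, and to an exact crossing formula for every such real-analytic barrier. Finally, we determine the continuous barriers to which Kahale's method of distributions applies, answering his question of 2008.

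## 1. The problem and the results

### 1.1 Setting

Let $W$ be standard Brownian motion, let $0<T\le\infty$, and let $b:(0,T)\to\mathbb R$ be continuous. Put
$$\tau=\inf\{t\in(0,T):W_t\ge b(t)\}.$$
We call $b$ an *upper function* if $\tau>0$ almost surely. This holds whenever $b(0+)>0$. If $b$ is not an upper function, then $\tau=0$ almost surely, by Blumenthal's zero–one law.

A *positive image measure* for $b$ on $(0,T)$ is a positive measure $\mu$ on $(0,\infty)$ such that
$$\int \exp\Big(\frac{\theta b(t)}t-\frac{\theta^2}{2t}\Big)\,\mu(d\theta)=1,\qquad 0<t<T. \tag{1}$$
When $a=b(0+)\in(0,\infty)$, a *signed image measure* is a signed measure on $(a,\infty)$ that satisfies (1) and has $\int e^{-\theta^2/2t}\,d|\mu|<\infty$ for $t<T$. Signed measures are only required to be finite on bounded sets.

Either kind of measure solves the crossing problem. By Lemma 1 below,
$$P(\tau\le t\mid W_t=x)=\int \exp\Big(\frac{\theta x}t-\frac{\theta^2}{2t}\Big)\mu(d\theta),\qquad x\le b(t). \tag{2}$$
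Write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Integrating (2) in $x$ gives
$$P(\tau\le t)=\Phi\Big(\frac{-b(t)}{\sqrt t}\Big)+\int\Phi\Big(\frac{b(t)-\theta}{\sqrt t}\Big)\mu(d\theta).$$
If $b$ is $C^1$, differentiating and using (1) shows that $\tau$ has density
$$\frac1{2t^{3/2}}\int\theta\,\varphi\Big(\frac{b(t)-\theta}{\sqrt t}\Big)\mu(d\theta). \tag{3}$$

Throughout we use the time-inverted variables
$$s=1/t,\qquad s_0=1/T,\qquad \beta(s)=s\,b(1/s).$$
Then $\beta'(s)=b(t)-tb'(t)$ is the intercept of the tangent to $b$, and $\beta''(s)=t^3b''(t)$. Equation (1) becomes
$$\int e^{\theta\beta(s)-\theta^2s/2}\mu(d\theta)=1,\qquad s>s_0.$$
This is the equation defining the mixture boundaries of Robbins and Siegmund [13], which are widely used for confidence sequences [7].

### 1.2 What was known

The classical method [3, 9, 13] starts with $\mu$ and solves (1) for $b$. Kahale [8] extended it to Schwartz distributions and obtained further explicit barriers.

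The inverse problem is to decide whether a *given* $b$ has an image measure, and to find it. It was posed by Lerche [9] and raised again in [8]. A barrier with a positive image measure must be concave and real-analytic; see [9, Chapter I] and [2, Lemma 2.1]. Numerical approximations were developed in [11, 18, 2].

The strongest previous work I know is that of Christensen, Hallmann and Klein [2]. For concave analytic barriers with $b(0)>0$ and finite initial slope, they derive sufficient conditions from infinite-dimensional linear programs. They describe the existence and characterization problem as open, and report no significant earlier progress on identifying classes of representable curves.

Outside the method of images, there are formulas for special barriers such as parabolas [5, 14], and series expansions for general barriers [4, 10]. These do not decide whether an image measure exists.

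### 1.3 New results

For smooth $\beta$ and a point $s>s_0$, define polynomials
$$q_n(\theta)=\frac1\theta\,\frac{\partial^n}{\partial h^n}\Big|_{h=0}\exp\Big(\theta\big[\beta(s+h)-\beta(s)\big]-\frac{\theta^2h}2\Big),\qquad n\ge1 .$$
The polynomial $q_n$ depends only on $\beta'(s),\dots,\beta^{(n)}(s)$. Its leading term is $(-\frac12)^n\theta^{2n-1}$. For example,
$$q_1=\beta'-\theta/2,\qquad q_2=\beta''+\theta(\beta'-\theta/2)^2 .$$
Consider the condition

> **(Z)** Every finite real linear combination of $q_1,q_2,\dots$ has a zero in $[0,\infty)$.

**Theorem A (solution of Lerche's problem).** *For a continuous $b$ on $(0,T)$, the following are equivalent.*

1. *$b$ has a positive image measure on $(0,T)$.*
2. *$b$ is a real-analytic upper function, and (Z) holds at every $s>s_0$.*
3. *$b$ is a real-analytic upper function, and (Z) holds at some $s>s_0$.*

*The measure is unique.*

No regularity at $t=0$ is assumed. For each $N$, condition (Z) restricted to $q_1,\dots,q_N$ is a semialgebraic condition on the first $N$ derivatives of $\beta$. The polynomial $q_2$ already forces concavity.

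The next theorem gives a large class that is easy to recognize. A function $f$ is *completely monotone* if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. A *Bernstein function* is a nonnegative function on $(0,\infty)$ with completely monotone derivative.

**Theorem B (subordinator representation).**

1. *If $b$ is an upper function and $\beta'$ is completely monotone on $(s_0,\infty)$, then $b$ has a positive image measure on $(0,T)$.*
2. *If $\lambda b$ has a positive image measure on $(0,T)$ for arbitrarily small $\lambda>0$, then $\beta'$ is completely monotone.*
3. *Suppose that $T=\infty$, $b(0+)>0$ and $\beta$ is a Bernstein function. Let $S$ be the subordinator with Laplace exponent $\beta-\beta(0+)$, and put*
$$\Theta=\inf\{\theta>0:S_\theta\le\theta^2/2\}.$$
*Then the image measure is $\mu(d\theta)=e^{-\beta(0+)\theta}P(\Theta\in d\theta)$ on $(0,\infty)$.*

Thus, when $b(0+)>0$, the barrier has positive images for Brownian motion of *every* variance if and only if $\beta'$ is completely monotone.

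Part 1 covers every upper function that is a complete Bernstein function [15]. Such a function has the form $b(t)=a+mt+\int \frac t{t+x}\kappa(dx)$ with $a,m,\kappa\ge0$, so $\beta'(s)=a+\int(1+sx)^{-2}\kappa(dx)$. Examples are
$$\sqrt{1+t},\qquad \log(2+t),\qquad 1+t^\alpha\ \ (0<\alpha<1),\qquad t^\alpha\ \ (0<\alpha<\tfrac12).$$
Part 1 also covers the polynomials $a+mt-\sum_{k\ge2}c_kt^k$ with $a>0$, $m\in\mathbb R$ and $c_k\ge0$.

With signed measures, concavity is no longer needed. Given $a>0$ and $z_1,z_2,\dots>0$, set
$$\theta_k=a+\sqrt{a^2+2(z_1+\dots+z_k)},\qquad \theta_0=2a,$$
$$G_0=1,\qquad G_n=\int_0^{\theta_0}du_1\int_{u_1}^{\theta_1}du_2\cdots\int_{u_{n-1}}^{\theta_{n-1}}du_n .$$
Up to sign, the $G_n$ are values of Abel–Goncharov polynomials. For example, $G_1=\theta_0$ and $G_2=\theta_0\theta_1-\theta_0^2/2$.

**Theorem C (explicit inversion).** *Suppose that $b(t)=a+mt+o(t)$ as $t\downarrow0$, with $a>0$.*

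1. *The barrier has a signed image measure on some initial interval if and only if, for all small $t$,*
$$b(t)=a+mt-t\int_{(0,\infty)}e^{-z/t}\,\nu(dz), \tag{4}$$
*where $\nu$ is a signed measure and the integral converges absolutely.*

2. *If (4) holds with absolute convergence for all $t<T$, then the unique signed image measure on $(0,T)$ is*
$$\mu=\sum_{n\ge0}\int G_n\,e^{-m\theta_n}\,\delta_{\theta_n}\;\nu(dz_1)\cdots\nu(dz_n). \tag{5}$$

3. *Let $b$ be real-analytic on $[0,T)$, with Taylor series $\sum b_kt^k$ of radius $\varrho$ at $0$. Define $\mu$ by (5) with*
$$\nu(dz)=-\sum_{k\ge2}b_k\frac{z^{k-2}}{(k-2)!}\,dz. \tag{6}$$
*Then (1)–(3) hold for $t<\min(\varrho,T)$. Moreover, for every $t<T$ and $x<b(t)$,*
$$P(\tau\le t\mid W_t=x)=\lim_{\varepsilon\downarrow0}\int\frac{\exp(\theta x/t-\theta^2/2t)}{\Gamma\big(1+\varepsilon(\theta^2/2+\kappa\theta)\big)}\,\mu(d\theta). \tag{7}$$
*Here $\kappa\ge0$ is any constant with $rb'(r)-b(r)\le\kappa$ for $0\le r\le t$.*

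In particular, (3), (5) and (6) give the first-passage density, at all times, for every polynomial or entire barrier with $b(0)>0$.

**Corollary (concavity and analyticity do not suffice).**

1. *The strictly concave polynomial $1-(2t^2-3t^3+2t^4)/20$ has no positive image measure on any interval $(0,T)$.*
2. *The strictly concave analytic function $1-t\,e^{-(1+1/t)^2}$, $t>0$, has no signed image measure on any interval $(0,T)$.*

Finally, we turn to the question as posed in [8]. Let $T<\infty$ and $g\in C[0,T]$. For a compactly supported distribution $\mu$, put
$$U(x,t;\mu)=\int\Phi\Big(\frac{x-v}{\sqrt{T-t}}\Big)d\mu(v).$$
A *Kahale sequence* for $g$ is a sequence of distributions $\mu_n$, with compact supports in $[g(T),\infty)$, such that:

- $U(g(t),t;\mu_n)\to1$ for every $t\in[0,T)$;
- $U(x,t;\mu_n)$ is bounded uniformly in $n$, $t\in[0,T)$ and $x\le g(t)$.

Theorem 2.5 of [8] shows that $U(x,0;\mu_n)$ then converges to the crossing probability. Section 7 of that paper asks for necessary and sufficient conditions for such a sequence to exist.

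**Theorem D (solution of Kahale's problem).** *A Kahale sequence exists if and only if there is no $t\in[0,T)$ for which $h\mapsto g(t+h)-g(t)$ is an upper function. When it exists, each $\mu_n$ can be taken to be a finite linear combination of point masses.*

The condition holds if $\liminf_{h\downarrow0}(g(t+h)-g(t))/\sqrt h<\infty$ for every $t$. It therefore holds for all $\frac12$-Hölder barriers and all nonincreasing barriers. It fails for $g(t)=1+t^{1/3}$.

## 2. Preliminaries

The process $B_s=sW_{1/s}$ is a Brownian motion. Let $X$ be Brownian motion started from $y$ at time $s>s_0$, and put
$$\sigma=\inf\{u\ge s:X_u\ge\beta(u)\},\qquad H(s,y)=P(\sigma<\infty).$$
Time inversion gives $P(\tau\le t\mid W_t=x)=H(1/t,x/t)$. Also, $b$ is an upper function exactly when, almost surely, $B_u<\beta(u)$ for all large $u$.

For a measure $\mu$, write
$$R(s,y)=\int e^{\theta y-\theta^2s/2}\mu(d\theta).$$
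If this converges absolutely at one real point $(s_1,y_1)$, then it converges absolutely and is holomorphic on $\{\operatorname{Re}s>s_1\}\times\mathbb C$. Equation (1) says that $R(s,\beta(s))=1$.

The first lemma is classical for positive measures [9, 13].

**Lemma 1.** *If $b$ has a positive or signed image measure, then $b$ is an upper function and $R(s,y)=H(s,y)$ for $y\le\beta(s)$. Any two image measures for $b$ coincide, even if they belong to different initial intervals.*

*Proof.* By Fubini's theorem, $R(u,X_u)$ is a martingale.

Suppose $\mu\ge0$. The martingale converges almost surely. Its limit is $0$, because $X$ returns to $0$ at arbitrarily large times and $R(u,0)\to0$. Since $R\ge1$ on and above the barrier, $X$ eventually stays below it, whatever the starting point. So $b$ is an upper function. For $y\le\beta(s)$, the martingale stopped at $\sigma$ is bounded by $1$, and optional stopping gives $R=H$.

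Suppose $\mu$ is signed. Then $b(0+)=a>0$, so $b$ is an upper function. For $y\le\beta(s)$ and $N>s$,
$$R(s,y)=P(\sigma\le N)+E[R(N,X_N);\sigma>N].$$
By exponential tilting, the last term has absolute value at most
$$\int e^{\theta y-\theta^2s/2}\,P\big(y+\theta(N-s)+W_{N-s}<\beta(N)\big)\,|\mu|(d\theta).$$
This tends to $0$ by dominated convergence, because $\beta(N)/N\to a<\theta$.

Uniqueness follows because $H(s,\cdot)$ determines the Laplace transform of $e^{-\theta^2s/2}\mu$ on a half-line. ∎

**Lemma 2.** *Let $\pi$ be a finite signed measure on $[0,\infty)$. If $\int e^{-x\theta}d\pi=O(e^{-cx})$ as $x\to+\infty$, then $\pi$ vanishes on $[0,c)$.*

*Proof.* The entire function $w\mapsto\int_{[0,c)}e^{w(c-\theta)}d\pi$ has exponential type. It is bounded on the closed left half-plane and on the positive real axis. By the Phragmén–Lindelöf principle in the two remaining quadrants, it is bounded, hence constant. It tends to $0$ as $w\to-\infty$, so it vanishes identically. ∎

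The next lemma is a form of the classical time analyticity of solutions of the heat equation. We include a proof.

**Lemma 3.** *If $\beta$ is real-analytic on $(s_0,\infty)$, then $H$ is jointly real-analytic on $\{(s,y):s>s_0,\ y<\beta(s)\}$.*

*Proof.* Fix a point $(s_1,y_1)$ of this set. Choose a small $r_0>0$ such that $\beta$ is holomorphic on $|s-s_1|<3r_0$. Put $s_2=s_1+r_0/2$ and $\gamma(r)=\beta(s_2-r)$. With $p_r(x)=(2\pi r)^{-1/2}e^{-x^2/2r}$, define
$$K(r,x)=\frac xr\,p_r(x),\qquad A(r,y)=\int p_r(y-x)H(s_2,x)\,dx.$$

On the sector $\Sigma=\{0<|r|<r_0,\ |\arg r|<\pi/4\}$, consider the Volterra equation
$$w(r)=1-A(r,\gamma(r))-r\int_0^1K\big((1-\xi)r,\gamma(\xi r)-\gamma(r)\big)\,w(\xi r)\,d\xi .$$
The function $A(r,\gamma(r))$ is holomorphic on $\Sigma$. It is bounded there because $\gamma(r)=\gamma(0)+O(|r|)$. The factor $K$ in the integral is $O\big(((1-\xi)|r|)^{-1/2}\big)$. Hence the $n$th term of the Neumann series is at most $C^{n+1}/\Gamma(1+n/2)$, and the series gives a bounded holomorphic solution $w$.

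For real $r\in(0,r_0)$ and $y<\gamma(r)$, set
$$v(r,y)=A(r,y)+r\int_0^1K\big((1-\xi)r,\gamma(\xi r)-y\big)\,w(\xi r)\,d\xi. \tag{8}$$
This is a bounded solution of $v_r=\frac12v_{yy}$. The second term is a double-layer heat potential. By the jump relation for such potentials [1], its limit from below at $(r,\gamma(r))$ is its value there plus $w(r)$. So $v$ has boundary value $1$.

The initial value of $v$ is $H(s_2,y)$ at every continuity point $y<\gamma(0)$ of this monotone function. Optional stopping and the Markov property therefore give $v(r,y)=H(s_2-r,y)$.

Now let $(r,y)$ vary in a small complex neighbourhood of $(r_0/2,y_1)$. For $\xi$ near $1$, the real part of $(\gamma(\xi r)-y)^2/r$ is bounded below by a positive constant. So the integrand in (8) is holomorphic in $(r,y)$ and uniformly bounded for $0<\xi<1$. Hence $v$ is holomorphic there. ∎

**Lemma 4.** *Let $b$ be real-analytic on $(0,T)$. A positive image measure on an initial interval is a positive image measure on all of $(0,T)$.*

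*Proof.* Let $s_*=\inf\{s:\int e^{-\theta^2s/2}d\mu<\infty\}$. By analytic continuation, $R(s,\beta(s))=1$ for $s>\max(s_*,s_0)$.

Suppose that $s_*>s_0$, and fix $y<\beta(s_*)$. In the variable $\theta^2/2$, the function $s\mapsto R(s,y)$ is the Laplace transform of a positive measure, with abscissa of convergence $s_*$. By Landau's theorem [17, Chapter II, §5], such a transform is singular at its abscissa of convergence. But Lemmas 1 and 3 show that $H(s,y)$ continues it analytically across $s_*$. This is a contradiction. ∎

## 3. Proof of Theorem A

Uniqueness is in Lemma 1, and 2 clearly implies 3.

**1 implies 2.** Since $R$ is analytic and $R_y>0$, the implicit function theorem shows that $\beta$ is analytic. By Lemma 1, $b$ is an upper function. Differentiating $R(s,\beta(s))=1$ gives
$$\int q_n(\theta)\,\theta e^{\theta\beta(s)-\theta^2s/2}\mu(d\theta)=0,\qquad n\ge1.$$
Every combination of the $q_n$ thus has integral zero against a nonzero positive measure, so it has a zero.

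For the converse, (Z) will give a measure solving (1) as a formal power series. The main point is that positivity forces this measure to have Gaussian tails. We need a uniform saddle-point estimate.

**Lemma 5.** *There are $\delta>0$ and $n_0$ with the following property. Let $\eta$ be holomorphic on $|z|<2$, real on the real axis, and bounded in modulus by $\delta$. For $n\ge n_0$, the coefficient of $z^n$ in $e^{n(z+\eta(z))}$ is at least $1$.*

*Proof.* Put $f(z)=z+\eta(z)$. By Cauchy's estimates, $\eta'$ and $\eta''$ are $O(\delta)$ on $|z|\le3/2$. So there is a real $r=1+O(\delta)$ with $rf'(r)=1$. For $|x|\le\pi$, set
$$J(x)=f(re^{ix})-f(r)-ix,\qquad J_0(x)=e^{ix}-1-ix.$$
Then $J(0)=J'(0)=0$ and $J''=J_0''+O(\delta)$. Hence $J=J_0+O(\delta x^2)$.

For small $\delta$, both $J$ and $J_0$ have real part at most $-x^2/10$. Therefore
$$\int_{-\pi}^{\pi}|e^{nJ}-e^{nJ_0}|\,dx\le C\delta\int nx^2e^{-nx^2/10}dx=O(\delta/\sqrt n).$$
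Also,
$$\frac1{2\pi}\int_{-\pi}^\pi e^{nJ_0}dx=\frac{n^ne^{-n}}{n!}\ge\frac1{e\sqrt n}.$$
For small $\delta$, the coefficient, which is real, therefore satisfies
$$e^{nf(r)}r^{-n}\,\frac1{2\pi}\int_{-\pi}^\pi e^{nJ}dx\ \ge\ \frac{e^{n/2}}{2e\sqrt n}.$$
This is at least $1$ for large $n$. ∎

**3 implies 1.** Fix a point $s$ at which (Z) holds.

*Step 1: a formal solution.* The polynomials $1,q_1,q_2,\dots$ have distinct degrees. On their span, define
$$\ell\Big(c_0+\sum c_nq_n\Big)=c_0.$$
If $c_0+\sum c_nq_n\ge0$ on $[0,\infty)$, evaluating at a zero of $\sum c_nq_n$ gives $c_0\ge0$. Thus $\ell$ is positive.

The degrees of the $q_n$ are unbounded, so every polynomial is dominated on $[0,\infty)$ by an element of the span. By M. Riesz's extension theorem, $\ell$ extends to a linear functional on all polynomials that is nonnegative on those that are nonnegative on $[0,\infty)$. By Haviland's theorem, such a functional is integration against a positive measure on $[0,\infty)$. Both theorems are in [16, Chapter 1].

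We obtain a probability measure $\rho$ on $[0,\infty)$, with all moments finite, such that
$$\int q_n\,d\rho=0,\qquad n\ge1. \tag{9}$$

*Step 2: Gaussian tails.* Put $D(h)=\beta(s+h)-\beta(s)$. Choose $r_0\in(0,1]$ and $C$ such that $D$ is holomorphic, with $|D(h)|\le C|h|$, on a neighbourhood of $|h|\le r_0$. Then
$$\frac{e^{\theta D(h)-\theta^2h/2}-1}{\theta}=\sum_{n\ge1}q_n(\theta)\frac{h^n}{n!}. \tag{10}$$
Choose $M\ge1$ with $4/M^2\le r_0$ and $4C/M\le\delta$, where $\delta$ is from Lemma 5.

Suppose $0\le\theta\le M\sqrt n$. On $|h|=r_0$, the left side of (10) has modulus at most $(C+\theta/2)e^{C\theta+\theta^2/2}$. Cauchy's estimate gives
$$|q_n(\theta)|/n!\le C_1^n, \tag{11}$$
with $C_1$ independent of $n$ and $\theta$.

Suppose $\theta\ge M\sqrt n$. Substitute $h=-2nz/\theta^2$. The exponent in (10) becomes $n(z+\eta(z))$, where
$$\eta(z)=\frac\theta n\,D\Big(-\frac{2nz}{\theta^2}\Big).$$
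On $|z|<2$ this is holomorphic, with $|\eta|\le4C/\theta\le\delta$. For $n\ge n_0$, Lemma 5 gives
$$(-1)^n\frac{q_n(\theta)}{n!}\ge\frac{\theta^{2n-1}}{(2n)^n}. \tag{12}$$

Combining (9), (11) and (12),
$$\int_{\theta\ge M\sqrt n}\theta^{2n-1}d\rho\le(2C_1n)^n.$$
Hence $\int\theta^{2n-1}d\rho\le(C_2n)^n$ for $n\ge n_0$. It follows that $\int e^{\varepsilon\theta^2}d\rho<\infty$ for some $\varepsilon>0$.

*Step 3: an actual solution.* Define
$$F(u,y)=\int\frac{e^{\theta(y-\beta(s))-\theta^2(u-s)/2}-1}{\theta}\,\rho(d\theta),$$
where the integrand is $y-\beta(s)$ at $\theta=0$. By Step 2, $F$ is holomorphic on $\{\operatorname{Re}u>s-\varepsilon\}\times\mathbb C$. It is increasing in real $y$ and satisfies $F_u+\frac12F_{yy}=0$.

By (9), the analytic function $u\mapsto F(u,\beta(u))$ has zero Taylor series at $s$. So it vanishes for all $u\ge s$.

We claim that $I=\int\theta^{-1}d\rho$ is finite, where $0^{-1}=\infty$. Since $b$ is an upper function,
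$$\sup_{u\ge s}\big(B_u-B_s-\beta(u)\big)<\infty\quad\text{almost surely}.$$
We can therefore choose $y<\beta(s)$ such that, for $X$ started at $(s,y)$, we have $P(\sigma=\infty)>0$.

The process $-F(u\wedge\sigma,X_{u\wedge\sigma})$ is a nonnegative local martingale, so it has a finite limit almost surely. On $\{\sigma=\infty\}$, choose times $u_k\to\infty$ with $X_{u_k}\to-\infty$. Fatou's lemma gives
$$I\le\liminf_k\big(-F(u_k,X_{u_k})\big)<\infty.$$
This proves the claim. In particular, $\rho(\{0\})=0$.

The measure
$$\mu(d\theta)=I^{-1}\theta^{-1}e^{-\theta\beta(s)+\theta^2s/2}\rho(d\theta)$$
now satisfies $R(u,\beta(u))=1+F(u,\beta(u))/I=1$ for $u\ge s$. Lemma 4 extends this to all $u>s_0$. ∎

## 4. Proof of Theorem B

The function $e^{\theta\beta(s)-\theta^2s/2}$ usually arises from the Brownian exponential martingale, with time $s$ and parameter $\theta$. We read it instead as a stopped exponential martingale of a subordinator, with time $\theta$ and parameter $s$.

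Recall that a Bernstein function $\psi$ with $\psi(0+)=0$ is the Laplace exponent of a subordinator $S$, meaning that $Ee^{-hS_\theta}=e^{-\theta\psi(h)}$. The drift of $S$ is $\lim_{h\to\infty}\psi(h)/h$; see [15].

**Lemma 6.** *Let $S$ have Laplace exponent $\psi$ and drift $a>0$. Put $\Theta=\inf\{\theta>0:S_\theta\le\theta^2/2\}$. Then $\Theta\ge2a$, and*
$$E\big[e^{\Theta\psi(h)-h\Theta^2/2};\ \Theta<\infty\big]=1,\qquad h>0.$$

*Proof.* Since $S_\theta\ge a\theta$, we have $\Theta\ge2a$. On $\{\Theta<\infty\}$, right-continuity and monotonicity give
$$\Theta^2/2\ge S_\Theta\ge S_{\Theta-}\ge\Theta^2/2.$$
Thus $S_\Theta=\Theta^2/2$.

Let $P^h$ be the Esscher transform, defined by the martingale $e^{\theta\psi(h)-hS_\theta}$. The expectation in the lemma equals $P^h(\Theta<\infty)$. Under $P^h$, the process $S$ is a subordinator with finite mean $\psi'(h)$. By the law of large numbers it grows linearly, so it meets the parabola almost surely. ∎

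**Part 3** is Lemma 6 with $\psi=\beta-\beta(0+)$.

**Part 1.** A completely monotone function is analytic, so $\beta$ is analytic. Fix $s>s_1>s_0$ and $\varepsilon>0$. Apply Lemma 6 to
$$\psi(h)=\beta_\varepsilon(s_1+h)-\beta_\varepsilon(s_1),\qquad\text{where }\beta_\varepsilon(u)=\beta(u)+\varepsilon u.$$
It shows that $e^{-\theta\beta_\varepsilon(s_1)+\theta^2s_1/2}P(\Theta\in d\theta)$ is a positive image measure for $b+\varepsilon$ on $(0,1/s_1)$. Hence $\beta_\varepsilon$ satisfies (Z) at $s$.

Fix a nontrivial combination $\sum c_nq_n$ and let $\varepsilon\downarrow0$. The coefficients of this polynomial converge, and its leading term does not depend on $\varepsilon$. Its zeros therefore stay bounded, and the limit polynomial has a zero in $[0,\infty)$. So $\beta$ satisfies (Z) at $s$, and Theorem A applies.

**Part 2.** By Theorem A, $\beta$ is analytic, and $\lambda\beta$ satisfies (Z) everywhere for arbitrarily small $\lambda$. Fix $s$. The polynomial $q_1$ gives $\beta'(s)\ge0$.

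Let $n\ge2$, and expand $\theta q_n$ for the barrier $\lambda\beta$ by Faà di Bruno's formula. Two of the terms are $\lambda\theta\beta^{(n)}(s)$ and $(-\theta^2/2)^n$. Every other term is a constant multiple of $(\lambda\theta)^i\theta^{2j}$, with $i\ge1$ and $2\le i+j\le n$. Thus, uniformly for $\theta\ge0$ and $0<\lambda\le1$,
$$(-1)^nq_n(\theta)=\lambda(-1)^n\beta^{(n)}(s)+2^{-n}\theta^{2n-1}+O\big(\lambda(\theta+\theta^{2n-2})\big).$$

Suppose that $(-1)^n\beta^{(n)}(s)>0$. The first term exceeds the error on some interval $[0,\theta_*]$, with $\theta_*>0$ independent of $\lambda$. For small $\lambda$, the second term exceeds the error on $[\theta_*,\infty)$. Then $q_n$ has no zero in $[0,\infty)$, contradicting (Z). Hence $(-1)^{n-1}\beta^{(n)}(s)\ge0$ for all $n\ge1$. ∎

**An application to sequential analysis.** Let $\beta$ be a Bernstein function such that $b$ is an upper function, and let $\mu$ be its image measure. Since $\beta\ge0$, the total mass $\|\mu\|$ is at most $1$. We have $H=\min(R,1)$, and $R(s,B_s)\to\|\mu\|$ in $L^1$ as $s\downarrow0$. Hence
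$$P(\exists s>0:B_s\ge\beta(s))=\|\mu\|.$$

Now let $(Y_n,V_n)$, with $V_n>0$, be an adapted process such that $e^{\theta Y_n-\theta^2V_n/2}$ is a supermartingale of mean at most $1$ for every $\theta>0$. The maximal inequality for $R(V_n,Y_n)$ gives
$$P(\exists n:Y_n\ge\beta(V_n))\le P(\exists s>0:B_s\ge\beta(s)).$$
So for all these boundaries, the Brownian crossing probability bounds that of every sub-Gaussian process, with no loss in the constant.

## 5. Proof of Theorem C and the Corollary

Put $z(\theta)=\theta^2/2-a\theta$. This maps $[2a,\infty)$ increasingly onto $[0,\infty)$, and $z(\theta_n)=z_1+\dots+z_n$. Equation (4) reads
$$\beta(s)=as+m-L(s),\qquad L(s)=\int e^{-sz}\nu(dz).$$

### Part 2

*Convergence.* Fix $s>s'>s_0$. Put $N=\int e^{-s'z}d|\nu|$, and choose $M>N$. We have
$$0\le G_n\le\theta_n^n/n!\le M^{-n}e^{M\theta_n}.$$
There is also a constant $C$ such that
$$e^{(M-m)\theta-s\theta^2/2}\le Ce^{-s'z(\theta)},\qquad\theta\ge2a.$$
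So the $n$th term of (5), weighted by $e^{-s\theta^2/2}$, has total variation at most $C(N/M)^n$. The series therefore converges, and $\int e^{-s\theta^2/2}d|\mu|<\infty$ for all $s>s_0$.

*The image equation.* Let $\nu_s(dz)=e^{-sz}\nu(dz)$, which has total mass $L(s)$. Substituting (5) gives
$$R(s,\beta(s))=\sum_{n\ge0}\int G_n\,e^{-\theta_nL(s)}\,\nu_s(dz_1)\cdots\nu_s(dz_n). \tag{13}$$

First suppose that $\nu\ge0$. Let $S_\theta$ be $a\theta$ plus a compound Poisson process with jump measure $\nu_s$. Denote its jump times by $u_1<u_2<\cdots$ and its jump sizes by $z_1,z_2,\dots$. The process first meets the parabola after exactly $n$ jumps when
$$u_k<\theta_{k-1}\quad(1\le k\le n)\qquad\text{and}\qquad u_{n+1}>\theta_n.$$
The probability of this event is the $n$th term of (13). This use of Abel–Goncharov polynomials is familiar from Poisson boundary problems [12]. The jumps have finite mean, so $S$ meets the parabola almost surely. Hence (13) equals $1$.

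For signed $\nu=\nu^+-\nu^-$, replace $\nu$ by $\nu^++w\nu^-$ throughout the right side of (13), including in $L(s)$. The convergence estimate is locally uniform in $w\in\mathbb C$, so the sum is an entire function of $w$. It equals $1$ for $w\ge0$, and hence also for $w=-1$. Uniqueness follows from Lemma 1.

### Part 1

Sufficiency follows from part 2.

Conversely, let $\mu$ be a signed image measure on an initial interval. Replacing $\beta$ by $\beta-m$ and $\mu$ by $e^{m\theta}\mu$, we may assume that $m=0$. Then $c(s)=\beta(s)-as$ tends to $0$ as $s\to\infty$.

*The measure begins with a unit atom at $2a$.* For large $s$, put $\delta_s=\sup_{u\ge s}|c(u)|$. Compare $\beta$ with the lines $au\pm\delta_s$. For all sufficiently negative $y$, Lemma 1 and the crossing formula for a line give
$$e^{-2a(as+\delta_s-y)}\le R(s,y)\le e^{-2a(as-\delta_s-y)}.$$
By Lemma 2, $\mu$ is carried by $[2a,\infty)$. Multiplying by $e^{2a(as-y)}$ and letting $y\to-\infty$ gives
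$$e^{-2a\delta_s}\le\mu(\{2a\})\le e^{2a\delta_s}.$$
Letting $s\to\infty$ shows that $\mu(\{2a\})=1$.

*A fixed-point argument.* The image equation now says that $x=c(s)$ solves
$$x=-\frac1{2a}\Big[e^{2ax}-1-2ax+\int_{(2a,\infty)}e^{\theta x-sz(\theta)}\mu(d\theta)\Big]=\sum_{j\ge0}\hat\alpha_j(s)\,x^j. \tag{14}$$
Here $\hat\alpha_j$ is the Laplace transform of
$$\alpha_j=-\frac{(2a)^j\mathbf 1_{\{j\ge2\}}\,\delta_0+\pi_j}{2a\,j!},$$
and $\pi_j$ is the image under $z(\cdot)$ of $\theta^j\mu$ restricted to $(2a,\infty)$.

Choose $\eta\in(0,\frac12)$ with $e^{2a\eta}-1\le\frac14$. By dominated convergence, we can then choose $s_1$ so large that
$$\frac1{2a}\int_{(2a,\infty)}(1+\theta)\,e^{\eta\theta-s_1z(\theta)}\,d|\mu|\le\frac\eta2 .$$
Consider the real Banach algebra of signed measures on $[0,\infty)$ under convolution, with norm $\|\gamma\|=\int e^{-s_1z}d|\gamma|$. Our choices give
$$\|\alpha_0\|\le\frac\eta2,\qquad \sum_{j\ge1}j\|\alpha_j\|\eta^{j-1}\le\frac12 .$$
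So $\gamma\mapsto\sum_j\alpha_j*\gamma^{*j}$ is a contraction of the closed ball of radius $\eta$. Let $\gamma$ be its fixed point.

For $s\ge s_1$, the number $\hat\gamma(s)$ lies in $[-\eta,\eta]$ and solves (14). The right side of (14) is a contraction of this interval, so the solution there is unique. Since $c(s)\to0$, we get $c(s)=\hat\gamma(s)$ for all large $s$. Finally, $\gamma(\{0\})=\lim_{s\to\infty}c(s)=0$. Thus (4) holds with $\nu=-\gamma$.

### Part 3

For the measure (6) and $s>1/\varrho$,
$$\int e^{-sz}d|\nu|\le\sum_{k\ge2}|b_k|s^{1-k}<\infty.$$
Termwise integration gives (4), so part 2 applies on $(0,\min(\varrho,T))$.

To prove (7), we use Mittag-Leffler summation [6]. Put $s=1/t$, $y=x/t$ and $\zeta(\theta)=\theta^2/2+\kappa\theta$. The choice of $\kappa$ means that $\beta'\ge-\kappa$ on $[s,\infty)$. Hence $y-\kappa h<\beta(s+h)$ for all $h\ge0$. By Lemma 3,
$$F(h)=H(s+h,y-\kappa h)$$
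is real-analytic near $[0,\infty)$.

For $h\ge h_0$, with $h_0$ large, Lemma 1 gives the absolutely convergent representation
$$F(h)=\int e^{-h\zeta(\theta)}e^{\theta y-\theta^2s/2}\mu(d\theta).$$
This integral is bounded and holomorphic on $\operatorname{Re}h>h_0$. Hence $F$ extends to a bounded holomorphic function on the complex $\delta$-neighbourhood of $[0,\infty)$, for some $\delta>0$.

Let $\mathcal C$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. On it, $\operatorname{Re}\log w\ge0$ and $|\operatorname{Im}\log w|\le\pi$. Hankel's formula states that
$$\frac1{\Gamma(1+v)}=\frac1{2\pi i}\int_{\mathcal C}e^ww^{-1-v}dw.$$
For $\pi\varepsilon<\delta/2$ and $h>h_0$, Fubini's theorem therefore gives
$$\int\frac{e^{-h\zeta(\theta)}e^{\theta y-\theta^2s/2}}{\Gamma(1+\varepsilon\zeta(\theta))}\,\mu(d\theta)=\frac1{2\pi i}\int_{\mathcal C}F(h+\varepsilon\log w)\,\frac{e^w}{w}\,dw .$$
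The left side is entire in $h$, because $1/\Gamma$ decays faster than any exponential on the positive axis. The right side is holomorphic near $[0,\infty)$. So the identity holds at $h=0$. As $\varepsilon\downarrow0$, the right side then tends to $F(0)=H(s,y)$ by dominated convergence. This is (7). ∎

### Proof of the Corollary

**1.** Here $b''(t)=-(4-18t+24t^2)/20<0$. We have $a=1$, $m=0$ and, by (6),
$$\nu(dz)=\tfrac1{20}(z-1)(z-2)\,dz.$$
Thus $\nu([1,2])=-1/120$ and $|\nu|((0,2])=1/20$.

Let $J=[1+\sqrt3,\,1+\sqrt5]$, the interval on which $z(\theta)\in[1,2]$. In (5), the term $n=0$ gives no mass to $J$, and the term $n=1$ gives mass $-1/60$. With $v=(1+\sqrt5)/20$, the $n$th term gives mass at most $v^n/n!$. Therefore
$$\mu(J)\le-\tfrac1{60}+e^v-1-v<-0.016+0.014<0.$$
By the uniqueness in Lemma 1, there is no positive image measure on any initial interval.

**2.** Here $\beta(s)=s-e^{-(1+s)^2}$, which is strictly concave for $s>0$. Again $a=1$ and $m=0$. A signed image measure would give $\int e^{-sz}\nu(dz)=e^{-(1+s)^2}$ for large $s$, by Theorem C. This function decays faster than every exponential, so Lemma 2 would force $\nu=0$. That is impossible. ∎

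## 6. Proof of Theorem D

In this section, $X$ is Brownian motion in the original time variable.

### Necessity

Suppose that $h\mapsto g(t+h)-g(t)$ is an upper function. Start $X$ at $(t,g(t))$, and put
$$\sigma=\inf\{u>t:X_u\ge g(u)\}\wedge T.$$
Then $\sigma>t$ almost surely. The Markov property and the support theorem give $P(\sigma=T)>0$. On this event, $X_T<g(T)$ almost surely.

Let $(\mu_n)$ be a Kahale sequence. Each $U(x,u;\mu_n)$ solves the backward heat equation for $u<T$. It tends to $0$ as $(x,u)\to(x_0,T)$ with $x_0<g(T)$, because the test function and all its derivatives tend to $0$ uniformly near the support of $\mu_n$. It is bounded on and below the barrier, so optional stopping gives
$$U(g(t),t;\mu_n)=E\big[U(g(\sigma),\sigma;\mu_n);\ \sigma<T\big].$$
Letting $n\to\infty$, bounded convergence yields $1=P(\sigma<T)$. This is a contradiction.

### Sufficiency

We use the duality method of Runge-type approximation theorems. Let $C_0$ be the space of continuous functions on $[0,T)$ that tend to $0$ at $T$, with the supremum norm. It contains the functions
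$$k_v(t)=\Phi\Big(\frac{g(t)-v}{\sqrt{T-t}}\Big),\qquad v>g(T).$$
We claim that their span is dense.

By the Hahn–Banach theorem, it suffices to show that a finite signed measure $\lambda$ on $[0,T)$ annihilating every $k_v$ is zero. For such a $\lambda$, define
$$V(u,x)=\int_{[0,u)}p_{u-t}(x-g(t))\,\lambda(dt),\qquad 0<u<T,\quad x>g(u).$$

*Step 1: $V=0$.* Fix $M>\max g$. Start $X$ at $(t,g(t))$, and take the law of its first hitting time of the level $M$, restricted to $[0,T)$. Let $\rho$ be the integral of these laws against $\lambda(dt)$. By the strong Markov property, for $v>M$,
$$0=\int k_v\,d\lambda=\int\Phi\Big(\frac{M-v}{\sqrt{T-r}}\Big)\rho(dr).$$
Differentiating in $v$ gives
$$\int(T-r)^{-1/2}\exp\Big(-\frac{(v-M)^2}{2(T-r)}\Big)\rho(dr)=0.$$
Uniqueness of the Laplace transform, in the variable $1/(T-r)$, gives $\rho=0$.

For $x>M$, the strong Markov property now gives
$$V(u,x)=\int_{[0,u)}p_{u-r}(x-M)\,\rho(dr)=0.$$
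The function $V(u,\cdot)$ is real-analytic on $(g(u),\infty)$. Indeed, by continuity of $g$, its integrand is uniformly bounded and holomorphic in a complex neighbourhood of each such $x$. Hence $V(u,x)=0$ for all $x>g(u)$.

*Step 2: $\lambda=0$.* Let $f$ be continuous with compact support in $[0,T)$. Extend $f$ and $g$ by their endpoint values outside $[0,T]$. For $\varepsilon>0$, let $\sigma_\varepsilon$ be the first time that $X\ge g+\varepsilon$, and put
$$A_\varepsilon(u,x)=E_{u,x}\big[f(\sigma_\varepsilon);\ \sigma_\varepsilon<T\big].$$
This function is bounded and vanishes for $u$ near $T$. By the strong Markov property, it is a smooth solution of the backward heat equation on $\{x<g(u)+\varepsilon\}$.

Choose a smooth cutoff $\chi(u,x)$ equal to $1$ for $x\le g(u)+\varepsilon/3$ and to $0$ for $x\ge g(u)+2\varepsilon/3$. On $0\le u\le T$, the function
$$Q=\big(\partial_u+\tfrac12\partial_x^2\big)(\chi A_\varepsilon)$$
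is bounded and has compact support strictly above the barrier. Itô's formula and Fubini's theorem give
$$\int A_\varepsilon(t,g(t))\,\lambda(dt)=-\int_0^T\!\!\int_{g(u)}^\infty Q(u,x)V(u,x)\,dx\,du=0. \tag{15}$$

Fix $t\in[0,T)$. By hypothesis and Blumenthal's law, almost surely $W_h\ge g(t+h)-g(t)$ for arbitrarily small $h>0$. By the Cameron–Martin theorem, the same holds with $W_h-h$ in place of $W_h$. So Brownian motion started at $(t,g(t))$ goes *strictly* above $g$ at times arbitrarily close to $t$.

It follows that $\sigma_\varepsilon\downarrow t$ almost surely, and hence $A_\varepsilon(t,g(t))\to f(t)$. Bounded convergence in (15) gives $\int f\,d\lambda=0$. Thus $\lambda=0$, which proves the claim.

*Step 3: the sequence.* Choose $f_n\in C_0$ with $0\le f_n\le1$ and $f_n\to1$ pointwise on $[0,T)$. By the claim, there is a finite combination $\mu_n$ of point masses in $(g(T),\infty)$ such that
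$$\sup_{0\le t<T}\big|U(g(t),t;\mu_n)-f_n(t)\big|\le1/n.$$
Then $U(g(t),t;\mu_n)\to1$ for every $t<T$, and $|U|\le2$ on the barrier.

Each $U(\cdot,\cdot;\mu_n)$ is bounded and tends to $0$ along paths that stay below $g$ until time $T$. Optional stopping therefore gives $|U|\le2$ below the barrier as well. So $(\mu_n)$ is a Kahale sequence. ∎
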